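\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iL}{\widetilde{\Delta}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Sampling constants in Bergman spaces by a change of weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20}
\keywords{Dominating sets, Bergman space, sampling, Carleman inequality}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hartmann, Kamissoko, Konate and Orsoni that the
sampling constant of a dominating set in a Bergman space is bounded below by a power of its
density. The proof is one integration by parts against an explicit bounded weight. It yields
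explicit constants for every $p>0$ and also works in Fock spaces.
\end{abstract}
\maketitle

\section{Introduction}

For $0<p<\infty$ and $\alpha>-1$, the weighted Bergman space of the unit disk $\DD$ is
\[
 A^{p,\alpha}=\Big\{f\in\Hol(\DD):\ \|f\|_{A^{p,\alpha}}^p=\int_\DD|f|^p\,dA_\alpha<\infty\Big\},
\]
where $dA=dx\,dy/\pi$ and $dA_\alpha(z)=(1+\alpha)(1-|z|^2)^\alpha dA(z)$. For a measurable set
$E\subset\DD$ put $\|f\|^p_{L^{p,\alpha}(E)}=\int_E|f|^p\,dA_\alpha$. One says that $E$ is
\emph{dominating}, with \emph{sampling constant} $C>0$, when
\[
 \|f\|_{L^{p,\alpha}(E)}\ge C\|f\|_{A^{p,\alpha}},\qquad f\in A^{p,\alpha}.
\]

Luecking \cite{Lu} described these sets by a density condition; for sampling measures in
general, see \cite{OC}. The dependence of $C$ on the density was understood later. In the
Paley--Wiener space, Kovrijkine \cite{Ko} derived a polynomial bound from the inequalities of
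Remez and Bernstein (a streamlined version of the argument is in \cite[Appendix A]{Ma}).
Hartmann, Kamissoko, Konate and Orsoni \cite{HKKO} obtained such a bound in $A^{p,\alpha}$.
There are analogues for Fock-type spaces, due to Jaming and Speckbacher \cite{JS} and to Konate
and Orsoni \cite{KO}, and for strongly pseudoconvex domains, due to Green and Wagner \cite{GW}.

\medskip

Density is measured on the pseudohyperbolic disks
\[
 D_{phb}(z,r)=\{w\in\DD:\rho(z,w)<r\},\qquad \rho(z,w)=\Big|\frac{z-w}{1-\overline zw}\Big|.
\]
Given $0<\gamma\le1$ and $0<r<1$, a measurable set $E\subset\DD$ is \emph{$(\gamma,r)$-dense} if
\[
 |E\cap D_{phb}(z,r)|\ge\gamma\,|D_{phb}(z,r)|,\qquad z\in\DD,
\]
where $|\cdot|$ stands for area. The qualitative result, which we shall not use, is this.

\begin{thm}[Luecking \cite{Lu}]
The dominating sets of $A^{p,0}$ are exactly the sets that are $(\gamma,r)$-dense for some
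$\gamma$ and $r$.
\end{thm}

The purpose of this note is to give a simple proof of the quantitative result
\cite[Theorem~2]{HKKO}, in the following explicit form.

\begin{thm}\label{main}
Let $0<p<\infty$ and $\alpha>-1$. If $E\subset\DD$ is $(\gamma,r)$-dense, then
\begin{equation}\label{estimate}
 \|f\|_{L^{p,\alpha}(E)}\ge\Big(\frac\gamma c\Big)^L\|f\|_{A^{p,\alpha}},
 \qquad f\in A^{p,\alpha},
\end{equation}
where
\[
 c=\frac{64}{(1-r)^5},\qquad L=\frac1p+72\,\frac{1+\alpha}{p}\,\frac{r^2}{(1-r)^4}.
\]
\end{thm}

In \cite{HKKO} the estimate is stated for $p\ge1$, with an unspecified $c$ and with the exponent
\begin{equation}\label{old}
 \frac{c_1\Lambda}{p},\qquad \Lambda=\frac{1+\alpha}{(1-r)^4}\ln\frac1{1-r},
\end{equation}
$c_1$ being a universal constant. Theorem \ref{main} recovers this exponent whenever it is at
least $1/p$, and no exponent below $1/p$ is possible. Both points are checked at the end of
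Section \ref{sec:proof}.

\medskip

The proof in \cite{HKKO} starts from the planar Remez inequality of Andrievskii and Ruscheweyh
\cite{AR} and transfers it to analytic functions by counting and dividing out zeros. It then
covers $\DD$ by disks of bounded overlap and selects those on which $f$ does not grow too fast.
None of these steps is needed here, and $f$ is never localized. We use two ingredients. The first
(Lemma \ref{carleman}) says that for a bounded function $v$, the mean of the invariant Laplacian
of $v$ with respect to $|f|^pe^vdA_\alpha$ is at most $1+\alpha$. The second
(Proposition \ref{weight}) provides a function $v$ of size $O(\ln(c/\gamma))$ whose invariant
Laplacian is at least $2(1+\alpha)$ outside $E$. Together they force $E$ to carry a definite
share of the measure $|f|^pe^vdA_\alpha$, and removing the factor $e^v$ costs a power of $\gamma$.

This way of using a weight is due to Berndtsson and Ortega-Cerd\`a \cite{BO}, who devised it for
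sampling sequences; see \cite{SV} for small $p$ and \cite{FV} for the ball.
Lemma \ref{carleman} is a version of their inequality, and the kernel $G$ in
Section \ref{sec:proof} is the usual one in that method. For dominating sets, the closest
argument is that of Green and Wagner \cite[Section 2]{GW}, which builds on Lebeau and Moyano
\cite{LM}. Inside a single ball they take the Green potential of the normalized indicator of $E$
as a Carleman weight, and they note that in the plane it has logarithmic size. This gives them a
local Remez-type inequality, involving a doubling index of $f$, which they apply after
decomposing the domain into balls. What we add is the normalization \eqref{theta}, which produces
one weight of logarithmic size on the whole disk and so makes the local step unnecessary. Both
ingredients are proved in full below.

\section{Carleman-type inequalities}

We write $\Delta=\partial\overline\partial$ and $\iL=(1-|z|^2)^2\Delta$, with derivatives taken in
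the sense of distributions. With these conventions $\iL\ln(1-|z|^2)=-1$, and
$(\Delta\ln|z-w|^2)\,dA(z)$ is the unit mass at $w$.

Recall that a function $u$ with locally bounded Laplacian is of class $C^1$, after modification
on a null set. Indeed, it is locally the sum of a harmonic function and the logarithmic potential
of a bounded function \cite[Lemma 4.1]{GT}. By mollification, the formula
$\int\psi\,\Delta u\,dA=-\int\overline\partial\psi\,\partial u\,dA$ then holds for every compactly
supported $\psi$ of class $C^1$.

\begin{lem}\label{carleman}
Let $v$ be a real function on $\DD$ such that $v$ and $\iL v$ are bounded. Then
\[
 \int_\DD|f|^pe^{v}\big(\iL v-(1+\alpha)\big)\,dA_\alpha\le0,\qquad f\in A^{p,\alpha}.
\]
\end{lem}

\begin{proof}
For $\eps,t\in(0,1)$ put
\[
 u=\frac p2\ln(|f|^2+\eps)+\alpha\ln(1-|z|^2)+v,\qquad \omega=\max(t^2-|z|^2,0).
\]
The function $\omega^2e^u$ is $C^1$ with compact support, and $\overline\partial\omega=-z$ for
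$|z|<t$. Integrating by parts and taking real parts, we find
\begin{equation}\label{parts}
 \int\omega^2e^u\,\Delta u\,dA
 =\int_{|z|<t}\big(2\Re(z\,\omega\,\partial u)-|\omega\,\partial u|^2\big)e^u\,dA
 \le\int_{|z|<t}|z|^2e^u\,dA .
\end{equation}
Since $\ln(|f|^2+\eps)$ is subharmonic, we have $\iL u\ge\iL v-\alpha$. Therefore
\[
 \int_\DD\frac{\omega^2}{(1-|z|^2)^2}\,(\iL v-\alpha)\,e^u\,dA\le\int_\DD e^u\,dA .
\]
Both integrands are dominated by a constant multiple of the integrable function
$(|f|^2+1)^{p/2}(1-|z|^2)^\alpha$. Letting $t\to1$ and $\eps\to0$ gives the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $B(z,s)=D_{phb}(z,\tanh s)$ be the ball of radius $s$ for the hyperbolic metric
$\artanh\rho$, and let $d\lambda=(1-|z|^2)^{-2}dA$ be the M\"obius invariant measure, so that
$\lambda(D_{phb}(z,s))=s^2/(1-s^2)$. Put $\tau=\artanh r$ and $B_j(z)=B(z,j\tau)$. Then
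$B_1(z)=D_{phb}(z,r)$, and the volumes $V_j=\lambda(B_j(z))=\sinh^2(j\tau)$ are
\[
 V_1=\frac{r^2}{1-r^2},\qquad V_2=\frac{4r^2}{(1-r^2)^2},\qquad
 V_3=\frac{r^2(3+r^2)^2}{(1-r^2)^3}.
\]
A point of $B_1(a)$ has the form $w=(a-\zeta)/(1-\overline a\zeta)$ with $|\zeta|<r$, and
\begin{equation}\label{distortion}
 \frac{1-r}{1+r}\le\frac{1-|w|^2}{1-|a|^2}=\frac{1-|\zeta|^2}{|1-\overline a\zeta|^2}
 \le\frac{1+r}{1-r}.
\end{equation}
Hence a $(\gamma,r)$-dense set $E$ satisfies, for every $a\in\DD$,
\begin{equation}\label{dense}
 \lambda(E\cap B_1(a))\ge\delta V_1,\qquad\text{where }
 \delta=\gamma\Big(\frac{1-r}{1+r}\Big)^4<1 .
\end{equation}

The weight depends only on $E$ and $r$. We denote by $\chi_E$ the indicator function of $E$.

\begin{prop}\label{weight}
If $E$ satisfies \eqref{dense}, there is a function $v$ on $\DD$ such that $\iL v$ is bounded and
\[
 0\le v\le V_3\ln\frac e\delta,\qquad \iL v\ge\frac{V_1}{V_2}-\frac{\chi_E}{\delta}.
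\]
\end{prop}

\begin{proof}
The set $E$ may be much thicker in some places than in others. To even it out, define
\begin{equation}\label{theta}
 \theta(w)=\chi_E(w)\int_{B_1(w)}\frac{d\lambda(a)}{\lambda(E\cap B_1(a))}.
\end{equation}
By \eqref{dense}, $0\le\theta\le\chi_E/\delta$. By Fubini's theorem,
\[
 \int_{B_2(z)}\theta\,d\lambda
 =\int_\DD\frac{\lambda(E\cap B_1(a)\cap B_2(z))}{\lambda(E\cap B_1(a))}\,d\lambda(a).
\]
The last integrand lies in $[0,1]$, equals $1$ for $a\in B_1(z)$, and vanishes for
$a\notin B_3(z)$. Thus
\begin{equation}\label{even}
 V_1\le\int_{B_2(z)}\theta\,d\lambda\le V_3,\qquad z\in\DD.
\end{equation}

We take for $v$ a truncated logarithmic potential of $\theta$. Let $R=\tanh2\tau$, so that
$V_2=R^2/(1-R^2)$, and set
\[
 v(z)=\int_{B_2(z)}G(z,w)\,\theta(w)\,d\lambda(w),\qquad
 G(z,w)=\int_{\rho(z,w)^2}^{R^2}\Big(\frac1x-\frac1{V_2(1-x)}\Big)dx .
\]
The integrand defining $G$ lies between $0$ and $1/x$, and it vanishes at $x=R^2$.

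\emph{The size of $v$.} Fix $z$ and let $n(x)$ be the integral of $\theta\,d\lambda$ over
$D_{phb}(z,\sqrt x)$. For $x\le R^2$ we have $n(x)\le x/(\delta(1-R^2))$ because
$\theta\le1/\delta$, and $n(x)\le V_3$ by \eqref{even}. Fubini's theorem gives
\[
 0\le v(z)\le\int_0^{R^2}n(x)\frac{dx}x
 \le\int_0^{\delta R^2}\frac{dx}{\delta(1-R^2)}+V_3\int_{\delta R^2}^{R^2}\frac{dx}x
 =V_2+V_3\ln\frac1\delta\le V_3\ln\frac e\delta .
\]

\emph{The Laplacian of $v$.} Fix $w$. Up to an additive constant,
$G=-\ln\rho^2-V_2^{-1}\ln(1-\rho^2)$. Since
$1-\rho^2=(1-|z|^2)(1-|w|^2)/|1-\overline wz|^2$, this means that on $B_2(w)$
\[
 G(z,w)=-\ln|z-w|^2-V_2^{-1}\ln(1-|z|^2)+(\text{a harmonic function of }z).
\]
Moreover $G(\cdot,w)$ and its gradient vanish on $\partial B_2(w)$. So Green's formula has no
boundary terms, and for $\psi\in C_c^\infty(\DD)$ it reads
\[
 \int_{B_2(w)}G(z,w)\,\Delta\psi(z)\,dA(z)=\frac1{V_2}\int_{B_2(w)}\psi\,d\lambda-\psi(w).
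\]
Integrating this against $\theta(w)\,d\lambda(w)$, we obtain
\[
 \iL v(z)=\frac1{V_2}\int_{B_2(z)}\theta\,d\lambda-\theta(z).
\]
By \eqref{even}, the right-hand side is bounded and is at least $V_1/V_2-\chi_E/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $v$ from Proposition \ref{weight} and put $N=2(1+\alpha)V_2/V_1$. Note that
\[
 \frac e\delta\le\frac{2V_2}{V_1\delta}=\frac{8(1+r)^3}{(1-r)^5\,\gamma}\le\frac c\gamma .
\]
Consequently
\[
 1\le e^{Nv}\le\Big(\frac c\gamma\Big)^{NV_3},\qquad
 \iL(Nv)-(1+\alpha)\ge(1+\alpha)\Big(1-\frac c\gamma\,\chi_E\Big).
\]
Lemma \ref{carleman}, applied to $Nv$, now gives
\[
 \int_\DD|f|^p\,dA_\alpha\le\int_\DD|f|^pe^{Nv}\,dA_\alpha
 \le\frac c\gamma\int_E|f|^pe^{Nv}\,dA_\alpha
 \le\Big(\frac c\gamma\Big)^{1+NV_3}\int_E|f|^p\,dA_\alpha .
\]
This proves \eqref{estimate}, because $3+r^2\le3(1+r)^2$ and so
\[
 1+NV_3=1+8(1+\alpha)\frac{r^2(3+r^2)^2}{(1-r^2)^4}\le1+72(1+\alpha)\frac{r^2}{(1-r)^4}=pL.
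 \qedhere
\]
\end{proof}

We close this section by comparing $L$ with \eqref{old}. Since $r^2\le\ln\frac1{1-r}$, we have
$pL\le1+72\Lambda$, and \eqref{estimate} remains true when $L$ is increased. Thus, for any fixed
$c_1>0$, the exponent $(c_1+72)\Lambda/p$ is admissible as soon as $c_1\Lambda\ge1$. For instance,
$73\Lambda/p$ works for all $\alpha\ge0$ and $r\ge1/2$.

The range $c_1\Lambda<1$, where $r$ is near $0$ or $\alpha$ is near $-1$, has to be excluded from
\eqref{old}. This is implicit in \cite{HKKO}, whose proof first enlarges $r$ to at least a fixed
radius and later uses $7+2\alpha\lesssim1+\alpha$. In fact \eqref{estimate} cannot hold with an
exponent below $1/p$ and with $c$ independent of $\gamma$. To see this, let $(a_j)$ be a maximal
family of points at mutual hyperbolic distance at least $\tau/2$, and let
$E=\bigcup_jB(a_j,s)$ with $0<s<\tau/4$. Every $B_1(z)$ contains one of the balls $B(a_j,s)$, so by
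\eqref{distortion} the set $E$ is $(\gamma,r)$-dense with $\gamma\simeq s^2$. The balls
$B(a_j,\tau/4)$ are disjoint, so \eqref{distortion} also gives
$A_\alpha(E)\lesssim s^2\sum_jA_\alpha(B(a_j,\tau/4))\le s^2$. The implied constants depend only on
$r$ and $\alpha$. Taking $f=1$ in \eqref{estimate} and letting $s\to0$ forces $pL\ge1$.

\section{Comments on other spaces}

\subsection{Fock spaces}
For $p,\alpha>0$, let $\mathcal F^{p,\alpha}$ consist of the entire functions in
$L^p(\CC,dA_{\alpha,p})$, where $dA_{\alpha,p}=e^{-p\alpha|z|^2/2}dA$. Polynomial bounds in this
setting are known from \cite{JS,HKKO,KO}, and the argument above gives them with explicit
constants. Suppose that $|E\cap D(z,r)|\ge\gamma|D(z,r)|$ for every euclidean disk of a given
radius $r>0$. Then
\begin{equation}\label{fock}
 \|f\|_{L^p(E,dA_{\alpha,p})}\ge\Big(\frac\gamma8\Big)^{\frac1p+36\alpha r^2}
 \|f\|_{\mathcal F^{p,\alpha}},\qquad f\in\mathcal F^{p,\alpha}.
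\end{equation}

Indeed, repeat the proof of Proposition \ref{weight} with $d\lambda=dA$, $B_j(z)=D(z,jr)$,
$V_j=j^2r^2$, $\delta=\gamma$, $R=2r$ and
\[
 G(z,w)=\int_{|z-w|^2}^{R^2}\Big(\frac1x-\frac1{V_2}\Big)dx .
\]
Now $n(x)\le\min(x/\gamma,V_3)$, and we get a function $v$ on $\CC$ with bounded Laplacian such that
\[
 0\le v\le9r^2\ln\frac e\gamma,\qquad \Delta v\ge\frac14-\frac{\chi_E}\gamma .
\]
The function $u=\frac p2\ln(|f|^2+\eps)-\frac{p\alpha}2|z|^2+4p\alpha v$ satisfies
$\Delta u\ge\frac{p\alpha}2(1-8\chi_E/\gamma)$, and $e^u$ is integrable on $\CC$. Inequality
\eqref{parts} holds for every $t>0$. Dividing it by $t^4$ and letting $t\to\infty$, we obtain
\[
 \int_\CC e^u\,dA\le\frac8\gamma\int_Ee^u\,dA .
\]
Letting $\eps\to0$ and inserting the bounds on $v$ yields \eqref{fock}.

\subsection{Dirichlet spaces}
As observed in \cite{HKKO}, an estimate in $A^{p,\alpha}$ passes to the Dirichlet-type space
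$\{f:f'\in A^{p,\alpha}\}$ when it is the derivative that is sampled. Theorem \ref{main}, applied
to $f'$, gives for a $(\gamma,r)$-dense set $E$, with the same $c$ and $L$,
\[
 |f(0)|^p+\int_E|f'|^p\,dA_\alpha\ge\Big(\frac\gamma c\Big)^{pL}
 \Big(|f(0)|^p+\int_\DD|f'|^p\,dA_\alpha\Big).
\]

\end{document}
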